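# Higher Poisson Degeneracy Loci of Flag Varieties Are Not Determined by Isomorphism Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gashi and Yakimov asked whether the components of the degeneracy loci of a Poisson Fano variety can be recognized, among the invariant Poisson subvarieties, by their isomorphism types. We show that the answer is negative. For the standard Poisson structure on the flag variety of a simple group $G$, all degeneracy loci can be recognized in this way if and only if $G$ has rank at most $2$. For $G=\mathrm{SL}_n$, the only proper degeneracy locus that can be so recognized is the zero locus.

## 1 Introduction

All varieties are defined over $\mathbb C$.

For a Poisson manifold $(X,\pi)$, let $D_{2k}\subset X$ be the locus where $\pi$ has rank at most $2k$, with its reduced structure. Bondal [1] conjectured that if $X$ is Fano and $2k<\dim X$, then $D_{2k}$ has a component of dimension at least $2k+1$ (see [4] for recent progress). This paper concerns a related question, about what the components are.

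Let $G$ be a simple algebraic group with a Borel subgroup $B$ and a maximal torus $T\subset B$. Let $\pi$ be the standard Poisson structure on $G/B$. Casbi, Masoomi and Yakimov [3] showed that the components of $D_0$ are isomorphic to powers of $\mathbb P^1$. Gashi and Yakimov [6] proved a converse: $D_0$ is the union of all $T$-stable closed Poisson subvarieties isomorphic to powers of $\mathbb P^1$.

They then asked in [6] whether every degeneracy locus of a Poisson Fano variety, with a group $T$ acting by Poisson automorphisms, has such a description. We give this property a name. The locus $D_{2k}$ is *recognizable* if there is a class $\mathcal C_k$ of projective varieties, closed under isomorphism, such that the irreducible components of $D_{2k}$ are exactly the maximal $T$-stable closed Poisson subvarieties belonging to $\mathcal C_k$.

In [6] the class $\mathcal C_k$ is meant to depend only on a family containing $(X,\pi)$. We allow it to depend on $(X,\pi)$ itself, so our negative results hold for every choice of family.

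**Theorem A.** *Let $G$ be simple.*

(i) *If $G$ has rank at least $3$, then there are a component $R$ of $D_2\subset G/B$ and a reflection $s$ in the Weyl group such that $sR$ is a Schubert variety not contained in $D_2$. In particular, $D_2$ is not recognizable.*

(ii) *If $G$ has rank at most $2$, then every $D_{2k}\subset G/B$ is recognizable.*

The smallest example lies in the variety of complete flags $V_\bullet$ in $\mathbb C^4$. The smooth fourfolds
$$R^+=\{V_1\subset\langle e_2,e_3\rangle\},\qquad R^-=\{V_1\subset\langle e_1,e_2\rangle\} \tag{1.1}$$
are $T$-stable Poisson subvarieties, exchanged by a permutation matrix. The first is a component of $D_2$, while $\pi$ is generically symplectic on the second.

To prove (i), we construct a similar pair in any $G/B$ and enlarge its first member to a component of $D_2$. The main point is that this component is still the preimage of a line under a homogeneous fibration over $\mathbb P^2$. Hence it can still be translated to a Schubert variety.

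In type $A$ we answer the question for every $k$. Set $t_n=\lfloor (n-1)^2/4\rfloor$. The generic rank of $\pi$ on $\mathrm{SL}_n/B$ is $2t_n$.

**Theorem B.** *Let $G=\mathrm{SL}_n$ and $0<k<t_n$. Then $D_{2k}$ has a component, of the largest possible dimension $2k+\lfloor n/2\rfloor$, which a transposition carries to a $T$-stable Poisson subvariety not contained in $D_{2k}$. Consequently, a degeneracy locus of $\mathrm{SL}_n/B$ is recognizable if and only if it is $D_0$ or the whole variety.*

The ranks of $\pi$ on two translates can be arbitrarily far apart.

**Corollary C.** *For every $k\ge1$, the locus $D_{2k}\subset \mathrm{SL}_{4k}/B$ has a smooth component of dimension $4k$ that is a translate of a Schubert variety on which $\pi$ is generically symplectic.*

All our isomorphisms are induced by the normalizer of $T$. So the answer remains negative if $\mathcal C_k$ may also take into account the projective embedding, the homology class, or the torus action up to automorphisms of $T$. Outside type $A$ we do not determine which of the loci with $k\ge2$ are recognizable, and we make no claim about Bondal's conjecture itself.

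## 2 Generalities

### 2.1 Richardson varieties and their Poisson ranks

Let $W$ be the Weyl group, with length function $\ell$, longest element $w_0$, and simple reflections $s_i$ corresponding to the simple roots $\alpha_i$. We denote by $s_\gamma$ the reflection in a root $\gamma$. The group $W$ acts on the real span of the roots, preserving an inner product $(\cdot,\cdot)$. Kernels are taken in this space.

Let $B^-$ be the opposite Borel subgroup. For $v\le w$ in the Bruhat order, set
$$X_w=\overline{BwB/B},\qquad X^v=\overline{B^-vB/B},\qquad R_{v,w}=X^v\cap X_w .$$
We use the following standard facts (see [2]).

- The Richardson variety $R_{v,w}$ is irreducible of dimension $\ell(w)-\ell(v)$, and its class is $[X^v]\cdot[X_w]$.
- Its $T$-fixed points correspond to the interval $[v,w]$. One has $R_{v,w}\subset R_{v',w'}$ if and only if $v'\le v$ and $w\le w'$.
- The root subgroups of $\pm\alpha_i$ preserve $X_w$ if $s_iw<w$, and preserve $X^v$ if $s_iv>v$.

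Since the Bruhat order is graded, any inclusion of Richardson varieties can be refined to a chain of inclusions of codimension $1$.

The following description of the symplectic leaves is due to Evens–Lu and Goodearl–Yakimov; see also Lu–Mouquin.

**Theorem 2.1.1** ([5, 7, 8]). *The $T$-orbits of symplectic leaves of $(G/B,\pi)$ are the intersections $B^-vB/B\cap BwB/B$ with $v\le w$. The rank of $\pi$ on such an intersection is*
$$\operatorname{rk}R_{v,w}:=\ell(w)-\ell(v)-\dim\ker(1+v^{-1}w). \tag{2.1}$$

We call this number the *Poisson rank* of $R_{v,w}$. By semicontinuity, $R\subset R'$ implies $\operatorname{rk}R\le\operatorname{rk}R'$.

It follows that the irreducible $T$-stable closed Poisson subvarieties of $G/B$ are the Richardson varieties. The components of $D_{2k}$ are the maximal ones among those of Poisson rank at most $2k$.

**Lemma 2.1.2.** *The locus $D_{2k}\subset G/B$ is recognizable if and only if none of its components is isomorphic to a Richardson variety of Poisson rank greater than $2k$.*

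*Proof.* Suppose a class $\mathcal C_k$ exists, and let $R'$ be a Richardson variety isomorphic to a component. Then $R'\in\mathcal C_k$. There are finitely many $T$-stable closed Poisson subvarieties, so $R'$ lies in a maximal one belonging to $\mathcal C_k$. Hence $R'\subset D_{2k}$.

Conversely, let $\mathcal C_k$ consist of the varieties isomorphic to a component of $D_{2k}$. By assumption, every Richardson variety in $\mathcal C_k$ lies in a component. So the maximal ones are exactly the components. ∎

### 2.2 Enlargements of the same Poisson rank

Involutions play a central role in the study of $D_0$ in [3]. We need the following statement in positive Poisson rank.

**Lemma 2.2.1.** *Let $R_{v,w}\subset R_{v',w'}$ have the same Poisson rank, and assume that $u=v^{-1}w$ is an involution. Then $u'=v'^{-1}w'$ is an involution, and $\ker(1+u)\subset\ker(1+u')$.*

*Proof.* All intermediate Richardson varieties have the same Poisson rank, so we may assume that the codimension is $1$. Then $u'=us_\gamma$ or $u'=s_\gamma u$ for some root $\gamma$. These two elements are inverse to each other, so it suffices to treat $u'=us_\gamma$.

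By (2.1),
$$\dim\ker(1+u')=\dim\ker(1+u)+1.$$
Since $u$ and $u'$ agree on $\gamma^\perp$, there is a vector $\xi\in\ker(1+u')$ with $m=\langle\xi,\gamma^\vee\rangle\ne0$. The equation $u(\xi-m\gamma)=-\xi$ gives
$$m\,u\gamma=(1+u)\xi.$$
The right side is fixed by $u$, so $u\gamma=\gamma$. Thus $u$ commutes with $s_\gamma$, and $\ker(1+u)\subset\gamma^\perp$. Both assertions follow. ∎

### 2.3 Divisors in homogeneous fibrations

**Lemma 2.3.1.** *Let $L\subset G$ be a connected closed subgroup acting on $\mathbb P^m$ through a surjection onto $\mathrm{PGL}_{m+1}$. Let $Z\subset G/B$ be an irreducible $L$-stable closed subvariety, and let $f\colon Z\to\mathbb P^m$ be an equivariant morphism. Suppose that $R^+,R^-\subset Z$ are irreducible divisors mapping into hyperplanes $\Lambda^+,\Lambda^-$. Then $gR^+=R^-$ for every $g\in L$ with $g\Lambda^+=\Lambda^-$.*

*Proof.* The stabilizer of a point of $\mathbb P^m$ is parabolic in $L$, so the orbit map $L\to\mathbb P^m$ has Zariski local sections. Hence $f$ is Zariski locally trivial. Its fiber is irreducible because $Z$ is. Therefore $f^{-1}(\Lambda^\pm)$ is an irreducible divisor, and it must equal $R^\pm$. ∎

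## 3 Components of degeneracy loci and their translates

### 3.1 Richardson varieties of Poisson rank two

In this subsection and the next, $G$ has rank at least $3$. Its Dynkin diagram then has an end node $i$ joined to its neighbor $j$ by a simple bond. Let $C\neq\varnothing$ be the set of the other neighbors of $j$. The nodes in $C\cup\{i\}$ are pairwise nonadjacent. Hence the roots
$$\beta=s_j\alpha_i=\alpha_i+\alpha_j,\qquad \delta_c=s_j\alpha_c\quad(c\in C)$$
are pairwise orthogonal. Note also that
$$(\alpha_i,\delta_c)=(\alpha_j,\alpha_c)\ne0,\qquad(\alpha_j,\delta_c)=-(\alpha_j,\alpha_c)\ne0. \tag{3.1}$$

Let $P\supset B$ be the maximal parabolic subgroup associated with the node $i$. Its Weyl group $W_P$ is generated by the simple reflections other than $s_i$. The elements $s_i$ and $s_js_i$ are the shortest in their cosets in $W/W_P$.

**Lemma 3.1.1.** *If $y\in W_P$ and $s_jy<y$, then $s_\beta R_{s_i,\,s_js_iy}=X_{s_iy}$.*

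*Proof.* The element $w=s_js_iy$ has a reduced word beginning with $s_js_is_j=s_is_js_i$. Hence $Z=X_w$ is stable under the subgroup $L$ of type $A_2$ associated with the nodes $i,j$.

The projection $f\colon G/B\to G/P$ maps $Z$ onto the Schubert surface of $s_js_i$. This surface is the orbit $LP/P\simeq\mathbb P^2$. The torus $T$ acts on it with a dense orbit, and its fixed points are the cosets of $1$, $s_i$ and $s_js_i$.

Both $X_{s_iy}$ and $R_{s_i,w}$ are irreducible divisors in $Z$. The first maps to the line through $1$ and $s_i$. No $T$-fixed point of the second lies over $1$, so its image misses $1$ by the Borel fixed point theorem. Being closed and $T$-stable, this image lies in the line through $s_i$ and $s_js_i$.

The reflection $s_\beta$ exchanges these two lines, and Lemma 2.3.1 applies. ∎

For $c\in C$, let $W_c=\langle s_i,s_j,s_c\rangle$. This is a parabolic subgroup of type $A_3$, $B_3$ or $C_3$. Set
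$$w_c=s_js_is_js_cs_j,\qquad R_c=R_{s_i,w_c}.$$

**Lemma 3.1.2.**

(i) *The fourfold $R_c$ has Poisson rank $2$, and $s_\beta R_c$ is a Schubert variety of Poisson rank $4$.*

(ii) *If $v,w\in W_c$ and $R_{v,w}\supsetneq R_c$, then $\operatorname{rk}R_{v,w}\ge4$.*

*Proof.* (i) We have $s_iw_c=s_\beta s_{\delta_c}$. The two roots are orthogonal, so (2.1) gives $\operatorname{rk}R_c=4-2=2$.

By Lemma 3.1.1, $s_\beta R_c$ is the Schubert variety of $s_is_js_cs_j=s_is_{\delta_c}$. The roots $\alpha_i$ and $\delta_c$ are not orthogonal, by (3.1). So this element has no eigenvalue $-1$, and the Poisson rank is $4$.

(ii) Otherwise, refining the inclusion, we find such an $R_{v,w}$ of dimension $5$ and Poisson rank $2$. By (2.1), $v^{-1}w$ acts as $-1$ on the span of $\alpha_i,\alpha_j,\alpha_c$. This is impossible in type $A_3$. In types $B_3$ and $C_3$ it means that $v^{-1}w$ is the longest element of $W_c$, which has length $9$. Since $v\le s_i$, we get
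$$5=\ell(w)-\ell(v)=9-2\ell(v)\ge7,$$
a contradiction. ∎

### 3.2 Proof of Theorem A (i)

Set
$$w_*=s_js_is_j\Big(\prod_{c\in C}s_c\Big)s_j,\qquad R_*=R_{s_i,w_*}.$$
The displayed word is reduced. So $R_*$ has dimension $|C|+3$ and contains every $R_c$. The element
$$s_iw_*=s_\beta\prod_{c\in C}s_{\delta_c}$$
is a product of reflections in $|C|+1$ pairwise orthogonal roots. Hence $\operatorname{rk}R_*=2$.

Let $R=R_{v,w}$ be any component of $D_2$ containing $R_*$. We show that $R$ has the form required in Lemma 3.1.1.

*Step 1: $v=s_i$, and $w\not\ge s_cs_js_i$ for all $c\in C$.*

Fix $c$. The set $\{x\in W_c\mid x\le w\}$ has a greatest element $z$. Indeed, by the subword property, one obtains $z$ by deleting from a reduced word for $w$ all letters other than $s_i,s_j,s_c$ and taking the Demazure product of what remains.

Since $v\le s_i$, we have $v\in W_c$ and
$$R_c\subset R_{v,z}\subset R.$$
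Lemma 3.1.2 (ii) now gives $v=s_i$ and $z=w_c$. The only reduced word for $s_cs_js_i$ is not a subword of $s_js_is_js_cs_j$. Thus $s_cs_js_i\not\le z$, and hence $s_cs_js_i\not\le w$.

*Step 2: $w=s_js_iy$ with $y\in W_P$.*

Let $x$ be the shortest element of $wW_P$. Since $w\ge w_*$, we have $x\ge s_js_i$. Every final segment of a reduced word for $x$ is again shortest in its coset. Therefore such a word ends with $s_js_i$.

Suppose that another letter precedes these two. It cannot be $s_j$, as the word is reduced. It cannot be $s_i$, as $s_is_js_i=s_js_is_j$ is not shortest in its coset. It cannot commute with both $s_i$ and $s_j$, as it could then be moved to the end. So it is $s_c$ for some $c\in C$, contradicting Step 1. Hence $x=s_js_i$.

*Step 3: $s_jy<y$.*

Apply Lemma 2.2.1 to $R_*\subset R$. It shows that $s_iw=s_\beta y$ is an involution acting by $-1$ on $\beta$ and on all the $\delta_c$. Hence
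$$y^2=1,\qquad y\beta=\beta,\qquad y\delta_c=-\delta_c .$$

Suppose that the root $y\alpha_j$ is positive. Since $y\in W_P$, this root does not involve $\alpha_i$, and the root
$$y\alpha_i=\alpha_i+\alpha_j-y\alpha_j$$
is positive. This forces $y\alpha_j=\alpha_j$. Then $\alpha_j$ and $\delta_c$ lie in different eigenspaces of the orthogonal involution $y$, contrary to (3.1). Thus $y^{-1}\alpha_j=y\alpha_j$ is negative, which means that $s_jy<y$.

By Lemma 3.1.1, $s_\beta R$ is the Schubert variety $X_{s_iy}$. It contains $s_\beta R_c$, which has Poisson rank $4$, so it is not contained in $D_2$. By Lemma 2.1.2, $D_2$ is not recognizable. ∎

### 3.3 Groups of rank at most two and proof of Theorem A (ii)

The locus $D_0$ is recognizable by the theorem of [6] stated in the introduction. A locus equal to $G/B$ is trivially recognizable. By (2.1), the generic rank of $\pi$ is $0,2,2,4$ in types $A_1,A_2,B_2,G_2$, respectively. So only $D_2$ in type $G_2$ remains.

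A Richardson variety of dimension at most $3$ has Poisson rank at most $2$. In type $G_2$, one of dimension at least $5$ has Poisson rank $4$. By Lemma 2.1.2, the following statement completes the proof.

**Lemma 3.3.1.** *In type $G_2$, a Richardson fourfold $R$ of Poisson rank $2$ is not isomorphic to a Richardson fourfold $R'$ of Poisson rank $4$.*

*Proof.* Let $\alpha_1$ be the short simple root. Consider the two $\mathbb P^1$-bundles $f_i\colon G/B\to G/P_i$. In their minimal embeddings, $G/P_1$ is a $5$-dimensional quadric and $G/P_2$ is a fivefold of degree $18$. Let $H_i$ denote the hyperplane class of $G/P_i$, as well as its pullbacks.

By (2.1), the pair $(v,w)$ defining $R$ satisfies $v^{-1}w=-1=w_0$. Hence $R=R_{s_i,w_0s_i}$ for some $i$. Thus $R=f_i^{-1}(Y)$, where $Y\subset G/P_i$ is cut out by the highest and lowest weight coordinates. The threefold $Y$ is a smooth quadric if $i=1$, and has degree $18$ if $i=2$.

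The complement of $Y$ in $G/P_i$ is a union of two smooth affine fivefolds with affine intersection. By Mayer–Vietoris, its compactly supported cohomology vanishes in degrees at most $3$. Therefore $H^2(Y,\mathbb Z)=\mathbb ZH_i$, and $R$ has Picard number $2$.

Every Richardson fourfold contains a fiber of $f_1$ and a fiber of $f_2$. Indeed, if $x$ has the middle length in its Bruhat interval, then $xs_1$ and $xs_2$ also lie in the interval, because $W$ is dihedral. So if such a fourfold has Picard number $2$, then $H_1$ and $H_2$ span the two extremal rays of its nef cone.

Now suppose that $R\simeq R'$. Since $H_i^4=0$ on $R$, the isomorphism takes the ray of $H_i$ to the ray of some $H_j$ with $H_j^4=0$ on $R'$.

The fourfolds $R_{s_1,w_0s_2}$ and $R_{s_2,w_0s_1}$ have class $H_1H_2$, so both $H_1^4$ and $H_2^4$ are positive on them. Hence $R'$ is a Schubert variety or an opposite Schubert variety. After translating by $w_0$ if necessary, $R'=f_j^{-1}(Y')$, where $Y'$ is the Schubert threefold in $G/P_j$. The isomorphism matches the fibers of the two $\mathbb P^1$-bundles, so $Y\simeq Y'$.

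For $j=1$, the threefold $Y'$ is a singular quadric. For $j=2$, the Chevalley formula gives $H_2^2=3[Y']$, so $Y'$ has degree $6$. Since $H^2(Y,\mathbb Z)=\mathbb ZH_i$, we have $\deg Y'=m^3\deg Y$ for a positive integer $m$. This forces both degrees to be $2$. Then $Y$ is smooth and $Y'$ is singular, a contradiction. ∎

### 3.4 Type $A$ and proof of Theorem B

Let $G=\mathrm{SL}_n$ and $\kappa=\lfloor n/2\rfloor$. A permutation $w$ corresponds to the flag with $V_r=\langle e_{w(1)},\dots,e_{w(r)}\rangle$.

For $u\in S_n$, the dimension of $\ker(1+u)$ is the number of cycles of even length. It is at most $\kappa$, with equality exactly when $u$ is a product of $\kappa$ disjoint transpositions. Since $wv^{-1}$ is conjugate to $v^{-1}w$, formula (2.1) gives
$$\operatorname{rk}R_{v,w}\ge\dim R_{v,w}-\kappa, \tag{3.2}$$
with equality exactly when $wv^{-1}$ is such a product. In particular, $\dim D_{2k}\le 2k+\kappa$.

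For $1\le a\le n$, let $\iota_a$ be the increasing bijection from $\{1,\dots,n-1\}$ to $\{1,\dots,n\}\setminus\{a\}$. For $\sigma\in S_{n-1}$, denote by $(a|\sigma)\in S_n$ the permutation with one-line notation
$$a,\ \iota_a\sigma(1),\ \dots,\ \iota_a\sigma(n-1).$$
Its length is $a-1+\ell(\sigma)$.

**Lemma 3.4.1.** *Let $2\le a<b\le n-1$, and let $\sigma\in S_{n-1}$ be an involution such that*
$$\sigma(a-1)\ge b,\qquad \sigma(r)=a+b-1-r\quad\text{for } a\le r\le b-1.$$
*Set $R^+=R_{(a|\mathrm{id}),(b|\sigma)}$ and $R^-=R_{(a-1|\mathrm{id}),(b-1|\sigma)}$. Let $u^\pm$ be the corresponding permutations $wv^{-1}$.*

(i) *The varieties $R^\pm$ have dimension $\ell(\sigma)+b-a$ and are exchanged by the transposition of $a-1$ and $b$.*

(ii) *The permutation $u^+$ is an involution. It reverses the interval $[a,b]$, and it acts on the remaining letters as $\sigma$ acts outside $[a,b-1]$.*

(iii) *The permutation $u^-$ is not an involution.*

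*Proof.* (i) Both $R^+$ and $R^-$ are divisors in $Z=R_{(a-1|\mathrm{id}),(b|\sigma)}$, and their dimension is given by the length formula.

The letters $a-1,\dots,b$ occur in increasing order in $(a-1|\mathrm{id})$. They occur in decreasing order in $(b|\sigma)$, because $\sigma^{-1}=\sigma$ is decreasing on $[a-1,b-1]$. Hence $Z$ is stable under $\mathrm{SL}(E)$, where $E=\langle e_{a-1},\dots,e_b\rangle$.

The projection $V_\bullet\mapsto V_1$ maps $Z$ to $\mathbb P(E)$. It maps $R^+$ into $\mathbb P\langle e_a,\dots,e_b\rangle$ and $R^-$ into $\mathbb P\langle e_{a-1},\dots,e_{b-1}\rangle$. Now apply Lemma 2.3.1.

(ii) We have $u^+(a)=b$ and $u^+\iota_a=\iota_b\sigma$. For $a\le r\le b-1$ this gives $u^+(r+1)=a+b-(r+1)$. The complement of $[a,b-1]$ is preserved by $\sigma$, and $\iota_a=\iota_b$ on it.

(iii) We have $u^-(a-1)=b-1$, whereas $u^-(b-1)=\iota_{b-1}\sigma(b-2)\ge a$. ∎

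*Proof of Theorem B.* The condition $0<k<t_n$ implies $n\ge4$. It suffices to find $(\sigma,a,b)$ as in Lemma 3.4.1 such that
$$u^+\text{ consists of }\kappa\text{ transpositions},\qquad \ell(\sigma)+b-a=2k+\kappa. \tag{3.3}$$
Indeed, $R^+$ then has Poisson rank $2k$ and dimension $2k+\kappa$, so it is a component of $D_{2k}$. For its translate $R^-$ the inequality (3.2) is strict, so $\operatorname{rk}R^->2k$.

We use two constructions.

*First construction.* Let $\tau\in S_{n-2}$ be a product of $\kappa-1$ disjoint transpositions, and write $\ell(\tau)=\kappa-1+2h$. Every integer $h$ with $0\le h\le t_{n-2}$ occurs. To see this, note that such $\tau$ form one conjugacy class, containing both $s_1s_3s_5\cdots$ and the longest element. Conjugation by a simple reflection changes the length by $0$ or $\pm2$, so no intermediate value is skipped.

Choose $a$ with $\tau(a-1)\ge a$, and set $b=a+1$. Let $\sigma\in S_{n-1}$ be obtained from $\tau$ by inserting a fixed point at the position $a$. Then
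$$\ell(\sigma)=\ell(\tau)+2c,\qquad c=\#\{r<a\mid\tau(r)\ge a\}.$$
The hypotheses of Lemma 3.4.1 hold, and $u^+$ has one more transposition than $\tau$. Thus (3.3) holds with $k=h+c$.

If $a-1$ is the first letter moved by $\tau$, then $c=1$. If $\tau$ is the longest element, then $c=a-1$ can be any of $1,\dots,\kappa-1$. In this way we obtain all $k$ with
$$1\le k\le t_{n-2}+\kappa-1 .$$

*Second construction.* Let $\sigma$ be the longest element of $S_{n-1}$. Take $2\le a\le\kappa$ and $b=n+1-a$. The hypotheses of Lemma 3.4.1 hold again, $u^+$ is the longest element of $S_n$, and
$$\ell(\sigma)+b-a=\binom n2-2(a-1).$$
Thus (3.3) holds with $k=t_n-a+1$. We obtain all $k$ with
$$t_n-\kappa+1\le k\le t_n-1 .$$

Since $t_n-t_{n-2}=n-2\le2\kappa-1$, the two ranges together cover $0<k<t_n$. The last assertion of the theorem follows from Lemma 2.1.2 and, for $D_0$, from [6]. ∎

*Proof of Corollary C.* For $n=4$, $\sigma=321$, $a=2$ and $b=3$, Lemma 3.4.1 gives the pair (1.1):
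$$R^+=R_{2134,\,3421},\qquad R^-=X_{2431}.$$
These are bundles over $\mathbb P^1$ with fiber $\mathrm{SL}_3/B$, so they are smooth. Here $u^+=(14)(23)$, and $u^-$ is a $3$-cycle.

Now take $k$ copies of this pair, using the block diagonal subgroup $(\mathrm{SL}_4)^k\subset\mathrm{SL}_{4k}$. The Richardson variety $(R^+)^k$ has dimension $4k$ and Poisson rank $2k$, so it is a component of $D_{2k}$ by (3.2). Its translate $(R^-)^k$ is the Schubert variety of a permutation with no cycles of even length, so it has Poisson rank $4k$. ∎
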